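\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,mdframed,microtype,hyperref}
\mdfsetup{nobreak=true}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathcal{C}}
\newcommand\Dd{\mathcal{D}}
\newcommand\En{\mathcal{E}}
\newcommand\K{\mathcal{K}}
\newcommand\Qf{\mathcal{Q}}
\newcommand\mm{\mathfrak{m}}
\newcommand\dd{\mathrm{d}}
\newcommand\nut{\tilde{\nu}}
\newcommand\mut{\tilde{\mu}}
\newcommand\one{\mathbf{1}}
\newcommand\cen[1]{\,{:}\,#1\,{:}\,}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Rea{Re}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
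\newenvironment{theorem}{\begin{mdframed}\begin{theo}}{\end{theo}\end{mdframed}}
\newenvironment{corollary}{\begin{mdframed}\begin{coro}}{\end{coro}\end{mdframed}}
\newenvironment{lemma}{\begin{mdframed}\begin{lemm}}{\end{lemm}\end{mdframed}}
\newenvironment{proposition}{\begin{mdframed}\begin{prop}}{\end{prop}\end{mdframed}}

\begin{document}

\title{{\bf Sharp Conditions for the Tightness\\ of Stationary Nodal Measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:\R^d\to\R^k$ be a non-degenerate stationary Gaussian field of class $\CC^1$ whose nodal volume has finite variance, and let $\xi_R$ be its standardized nodal volume field on $[0,R]^d$. For all $k\le d$, we find the exact range of exponents $p$ for which an $L^p$ covariance forces $\xi_R$ to be tight. The range is $p\le2$ when $k\ge2$, and $p<2d/(d-2)$ when $k=1$ and $d\ge4$. For scalar fields in dimension $d\le3$, other than a pure sinusoid, tightness requires no decay of the covariance at all. In dimension $d\geq 4$ it can fail even though the finite-dimensional distributions converge to those of the Brownian sheet. For square-integrable covariances, we obtain the functional central limit theorem of Gass and Peccati (2025) with one derivative instead of eight, two moments instead of four, and no assumption on the limiting variance.

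\medskip
{\bf AMS 2010:} 60G60, 60F17, 60G15, 60G10.
\end{abstract}

\section{Introduction}
\subsection{Overview and motivation}

Gass and Peccati \cite{GP25} proved that the volume of the zero set of a stationary Gaussian field, seen as a function of the rectangle in which it is measured, converges after rescaling to a Brownian sheet. Their argument starts from the finite-dimensional limit theorems of \cite{Gas25,AGLS25} and obtains tightness from fourth-order cumulant estimates. It requires eight derivatives, non-degeneracy at several points, a square-integrable majorant for the covariance and its derivatives up to order seven, and the positivity of the limiting variance. They leave open the question of tightness for more slowly decaying covariances. For Berry's planar random wave this is Question~A of \cite{NPV23}, where only discretized and truncated versions of the nodal length are shown to converge.

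We determine, in every dimension and codimension, how much integrability of the covariance is needed for tightness (Theorem~\ref{thm2}). We also prove the theorem of \cite{GP25} for $\CC^1$ fields with a square-integrable nodal volume (Theorem~\ref{thm1}). Both results rest on a maximal inequality for the tail of the Wiener chaos expansion, valid for an arbitrary spectral measure (Theorem~\ref{thm3}). In our counterexamples, the obstruction to tightness is a boundary term in the second chaos.

The closest results on tightness under low moment assumptions concern functions of Gaussian sequences. Nourdin and Nualart \cite{NN20} assume a moment of order larger than two. Mansanarez, Poly and Zheng \cite{MPZ26} reach order two under a non-determinism condition, by splitting the sequence into sparse subsequences. Milesis and Zheng \cite{MZ26} derive maximal inequalities from truncation, an estimate for adjacent blocks, and the diagram bounds of \cite{Taq77,BS13}. Our proof of Theorem~\ref{thm3} also uses sparse subsets and diagram bounds. However, the nodal volume of a cube is not a function of finitely many Gaussian variables, and truncation destroys its Kac--Rice structure. We therefore estimate only the off-diagonal part of its square.

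\subsection{Notation}

We write $|A|$ for the volume of $A\subset\R^d$, $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix or tensor, and $\hat\alpha(x)=\int e^{iu\cdot x}\alpha(\dd u)$. A \emph{rectangle} is a product of bounded intervals, and $[0,t]=\prod_j[0,t_j]$. For a quadratic expression $F$ in Gaussian variables, $\cen{F}$ stands for $F-\E F$. Positive constants $c,C$ may depend on the field but never on $R$, which is large. We write $a\asymp b$ if $ca\le b\le Ca$. The Skorokhod space of \cite{Neu71} is denoted by $\Dd[0,1]^d$, and $W$ is the standard Brownian sheet.

We call a family $(\zeta_R)$ of random elements of $\Dd[0,1]^d$ \emph{$L^2$-tight} if the variables $\sup_t\zeta_R(t)^2$ are uniformly integrable for large $R$, and
\[
\lim_{\delta\to0}\ \limsup_{R\to\infty}\ \E\Big[\sup_{|s-t|\le\delta}|\zeta_R(s)-\zeta_R(t)|^2\Big]=0 .
\]
This property is stable under sums and under multiplication by bounded scalars. It implies tightness along every sequence $R\to\infty$, with continuous limit points. We will use the Kolmogorov--Chentsov criterion in the following form. Continuous fields vanishing on the coordinate hyperplanes are $L^2$-tight if their increments over rectangles satisfy $\E|\zeta_R(A)|^p\le C|A|^{1+c}$ for some $p>2$.

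\subsection{Setting}

Let $1\le k\le d$ and let $f:\R^d\to\R^k$ be a centered stationary Gaussian field. Its nodal measure is $\nu(A)=\mathcal H^{d-k}(\{f=0\}\cap A)$, and $\nut=\nu-\E\nu$. We work under two local assumptions.
\begin{itemize}
\item[$(A1)$] The field $f$ is a.s.\ of class $\CC^1$, and $(f(0),\partial_ef(0))$ is non-degenerate for every unit vector $e$.
\item[$(A2)$] $\E[\nu([0,1]^d)^2]<\infty$.
\end{itemize}
For $k=1$, the non-degeneracy in $(A1)$ is that of $\nabla f(0)$. Assumption $(A2)$ follows from $(A1)$ if $k<d$ or if $f$ is of class $\CC^2$ (see Lemma~\ref{lem:second}, and compare \cite{AL20}). It is needed to define the \emph{standardized nodal volume field}
\[
\xi_R(t)=\frac{\nut([0,Rt])}{\sigma_R},\quad t\in[0,1]^d,\qquad\text{where}\quad\sigma_R^2=\Var\nu([0,R]^d).
\]
Fix a linear map $T$ such that $X(x)=T(f(x),\nabla f(x))\in\R^n$ is an orthonormal basis of the span of the coordinates of $(f(x),\nabla f(x))$. Dependence is measured by
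\[
\omega(x)=\big\|\E[X(x)X(0)^T]\big\|.
\]
This function is even, bounded and uniformly continuous. It is comparable to the size at $x$ of the covariance of $f$ and its derivatives up to order two.

\subsection{Main results}

\begin{theorem}\label{thm1}
Assume $(A1)$, $(A2)$ and $\omega\in L^2(\R^d)$. Then $R^{-d}\sigma_R^2$ has a finite and positive limit. The family $(\xi_R)$ is $L^2$-tight and converges in distribution to $W$ in $\Dd[0,1]^d$.
\end{theorem}

This contains \cite[Theorem 1.1]{GP25}. The positivity of the limit is hypothesis $(H3)$ there; it was established in \cite{Gas25} under structural conditions, such as independent components or a gradient structure.

To state our main theorem, we say that $p\in[1,\infty]$ is \emph{admissible} if
\[
\begin{cases}
p\le\infty&\text{when }k=1\text{ and }d\le3,\\
p<\frac{2d}{d-2}&\text{when }k=1\text{ and }d\ge4,\\
p\le2&\text{when }k\ge2.
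\end{cases}
\]
The condition $\omega\in L^\infty$ always holds. A \emph{sinusoid} is a process with $k=d=1$ and covariance $c\cos(ux)$. Its zeros form a shifted lattice, so this case has to be excluded.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] Let $f$ satisfy $(A1)$ and $(A2)$, and not be a sinusoid. If $\omega\in L^p(\R^d)$ for an admissible $p$, or if $k=1$ and $f$ is isotropic, then $(\xi_R)$ is $L^2$-tight.
\item[(ii)] If $p$ is not admissible, there are a $\CC^\infty$ field satisfying $(A1)$, $(A2)$ and $\omega\in L^p(\R^d)$, and a sequence $R_j\to\infty$, such that $(\xi_{R_j})$ is not tight in $\Dd[0,1]^d$. When $k=1$, the field can be chosen so that, in addition, the finite-dimensional distributions of $\xi_R$ converge to those of $W$.
\end{enumerate}
\end{theorem}

Part (i) allows singular and atomic spectral measures, and it does not identify the limit points, which need not be Gaussian. It shows that they are continuous, that they have variance one at $(1,\dots,1)$, and that any finite-dimensional limit theorem for $\xi_R$ is automatically a functional one. For instance, together with the finite-dimensional convergence proved in \cite{PV20}, it answers Question~A of \cite{NPV23} positively. Its proof also gives a criterion for the Brownian limit that involves only the variance.

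\begin{corollary}\label{cor}
Let $k=1$, $d\ge2$, and let $f$ be as in Theorem~\ref{thm2}(i); for $d=2,3$ this only means that $(A1)$ holds. If $\liminf_R R^{-d}\sigma_R^2<\infty$, then $\xi_R$ converges in distribution to $W$ in $\Dd[0,1]^d$.
\end{corollary}

Let $\nu_q(A)$ be the projection of $\nu(A)$ on the $q$-th Wiener chaos, and let $\nu_{\ge m}=\sum_{q\ge m}\nu_q$. The odd projections vanish, since $f$ and $-f$ have the same zeros. Set
\[
D_m(R)=\int_{[-2R,2R]^d}\omega(x)^m\,\dd x .
\]
The following estimate underlies all of the above.

\begin{theorem}\label{thm3}
Assume $(A1)$ and $(A2)$. For every integer $m\ge1$, the fields
\[
t\longmapsto \big(R^dD_m(R)\big)^{-1/2}\,\nu_{\ge m}([0,Rt])
\]
form an $L^2$-tight family.
\end{theorem}

\section{Proofs}

\subsection{Kac--Rice formula and Wiener chaos}\label{ss:KR}

In Sections \ref{ss:KR}--\ref{ss:max} we assume $(A1)$, and $\nu$ is the nodal measure of $f+h$, where $h:\R^d\to\R^k$ is of class $\CC^1$. The map $h$ is deterministic until Section~\ref{ss:max}. It is needed only in Section~\ref{ss:one}, and the reader may first take $h=0$.

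Let $J=\det(\nabla(f+h)\nabla(f+h)^T)^{1/2}$. For a finite-dimensional subspace $L$ of the Gaussian space of $f$, let $Z_L$ be an orthonormal basis of $L$. Conditioning on $Z_L=z$ is defined by Gaussian regression. Suppose that $(f(x_1),\dots,f(x_r))$ has a density $p_{\underline x}$ for all $\underline x$ in a Borel set $D$. Then, for every functional $\Phi\ge0$ of $f$,
\begin{equation}\label{e:KR}
\E[\Phi\,\nu^{\otimes r}(D)]=\int_D\E\Big[\Phi\prod_sJ(x_s)\,\Big|\,f(x_s)=-h(x_s)\ \forall s\Big]\,p_{\underline x}\big((-h(x_s))_s\big)\,\dd\underline x .
\end{equation}
For $\Phi=1$, this is the Kac--Rice formula for $\CC^1$ Gaussian fields \cite[Theorem 2.2]{AAL}, applied to $\underline x\mapsto((f+h)(x_s))_s$. Singular zeros have measure zero by \cite[Section 2]{AAL}. For $D$ open and relatively compact in the non-degenerate set, and $0\le\Phi\le1$ continuous, the coarea formula and Fatou's lemma give the inequality $\le$ for both $\Phi$ and $1-\Phi$. Hence equality holds, and it extends to measurable $\Phi$ and $D$. Stationarity plays no role here, so \eqref{e:KR} also applies to conditioned fields.

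For $i\in\Z^d$, define the \emph{cell} $Q_i=\ell(i+[0,1)^d)$. By $(A1)$, we can fix $\ell\le1/2$ so that the vector
\[
\Big(f(x),\ \frac{f(x')-f(x)}{|x'-x|}\Big)
\]
has covariance at least $c\,\mathrm{Id}$ whenever $x\neq x'$ lie in one cell. A \emph{constraint} in $Q_i$ is a pair $(L,z)$, where $L$ is spanned by the coordinates of $f$ at zero, one or two points of $Q_i$, and $Z_L=z$ expresses that $f+h$ vanishes at these points. Divided differences are averages of derivatives. Thus, for constraints $(L,z)$ in $Q_i$ and $(L',z')$ in $Q_j$,
\begin{equation}\label{e:constraint}
|z|\le C_0\|h\|_{\CC^1(Q_i)},\qquad\|\E[Z_LZ_{L'}^T]\|\le C_0\sup_{Q_i-Q_j}\omega .
\end{equation}

\begin{lemma}\label{lem:second}
Let $\vartheta(y)=\E\|\nabla f(y)-\nabla f(0)\|^2$. If $k<d$, or if
\begin{equation}\label{e:geman}
\int_{|y|\le1}\vartheta(y)|y|^{-d}\,\dd y<\infty,
\end{equation}
then $\E[\nu(Q_0)^2]\le C(1+\|h\|_{\CC^2(Q_0)})^{2k}$.
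\end{lemma}
\begin{proof}
Apply \eqref{e:KR} at two points $x$ and $x+y$, with associated constraint $(L,z)$. The density factor is at most $C|y|^{-k}e^{-|z|^2/2}$. Given $Z_L=z$, any fixed $L^r$ norm of a centered Gaussian variable $Y$ is at most $C(1+|z|)\|Y\|_2$. This settles the case $k<d$, where $\nu$ has no atoms.

Let $k=d$. Under the constraint, $\int_0^1\nabla(f+h)(x+sy)y\,\dd s=0$. Subtract this from the derivative in the direction $y$ in both Jacobians. The integrand in \eqref{e:KR} is then at most
\[
C(1+\|h\|_{\CC^2(Q_0)})^{2d}\,|y|^{-d}\Big(|y|^2+\int_0^1\vartheta(sy)\,\dd s\Big),
\]
which is integrable by \eqref{e:geman}. The diagonal contributes $\E\nu(Q_0)$.
\end{proof}

From now on, $\nu$ is locally square-integrable. Let $\varphi$ be the standard Gaussian density on $\R^n$, and define a measure $\lambda_x$ on $\R^n$ by
\[
\lambda_x(\phi)=\E\big[\phi(X(x))J(x)\,\big|\,f(x)=-h(x)\big]\,p_x(-h(x)).
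\]
Let $G_{q,x}$ be the element of the $q$-th Hermite space of $L^2(\varphi)$ that represents $\lambda_x$ on this space. If $\Phi$ is a polynomial in the $q$-th chaos, then so is $\E[\Phi\,|\,X(x)]$. Hence \eqref{e:KR} gives
\begin{equation}\label{e:chaos}
\nu_q(A)=\int_AG_{q,x}(X(x))\,\dd x .
\end{equation}
Fix $m\ge1$, put $P_x=\sum_{q<m}G_{q,x}$, and define
\[
\nu^\sharp=\nu-P_x(X(x))\,\dd x,\qquad\tau=\nu+|P_x(X(x))|\,\dd x,\qquad\lambda_x^\sharp=\lambda_x-P_x\varphi\,\dd z.
\]
Then $|\nu^\sharp|\le\tau$, and $\lambda^\sharp_x$ annihilates the polynomials of degree less than $m$. When $h=0$, we have $\nu^\sharp=\nu_{\ge m}$. Finally, fix $\eta_0>0$ and set
\[
H_i=\exp\big(\eta_0\|h\|_{\CC^1(Q_i)}^2\big),\qquad
\mm(A)=\sum_iH_i^2\Big(|A\cap Q_i|+\E[\tau(A\cap Q_i)\tau(Q_i)]\Big).
\]
Note that $\mm$ is a measure. Choose $0<\eta\le1/8$ with $2\eta C_0^2\le\eta_0$. For a signed measure $\lambda$, write $\|\lambda\|_\eta=\int e^{\eta|z|^2}|\lambda|(\dd z)$. For $x\in Q_i$ we have $\|\lambda^\sharp_x\|_\eta\le C(1+\|\nabla h(x)\|)^k\le CH_i$.

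\subsection{Off-diagonal fourth moment estimate}

The next lemma is a version for singular measures of the diagram bounds of \cite{Taq77,BS13}.

\begin{lemma}\label{lem:dec}
There is $\varepsilon_1\in(0,1)$ with the following property. Let $Z_1,\dots,Z_r$, with $r\le4$, be jointly Gaussian standard vectors of dimensions at most $2n$, such that $\theta_{st}=\|\E[Z_sZ_t^T]\|\le\varepsilon_1$ for $s\ne t$. Then their joint law has a density $\K(z)\le2e^{\eta|z|^2}$ with respect to the product of the marginals.

Moreover, let $\lambda_1,\dots,\lambda_r$ be signed measures such that, for $s$ in a set $S$, $\lambda_s$ annihilates the polynomials of degree less than $m$. Then
\[
\Big|\int\K\,\dd\lambda_1\cdots\dd\lambda_r\Big|\le C\prod_s\|\lambda_s\|_\eta\ \max_\kappa\prod_{s<t}\theta_{st}^{\kappa_{st}},
\]
where $\kappa$ runs over the symmetric arrays of non-negative integers with $\sum_{t\ne s}\kappa_{st}\ge m$ for all $s\in S$.
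\end{lemma}
\begin{proof}
Write the joint covariance as $\mathrm{Id}+\Theta$, so that
\[
\K(z)=\det(\mathrm{Id}+\Theta)^{-1/2}\exp\Big(\tfrac12z^T\big(\mathrm{Id}-(\mathrm{Id}+\Theta)^{-1}\big)z\Big).
\]
For small $\varepsilon_1$, this is holomorphic in the entries of the blocks $\Theta_{st}$, $s<t$, on the polydisc of radius $2\varepsilon_1$, where its modulus is at most $2e^{\eta|z|^2}$. By Cauchy's estimates, the integral equals $\sum_\beta c_\beta\Theta^\beta$ with $|c_\beta|\le2(2\varepsilon_1)^{-|\beta|}\prod_s\|\lambda_s\|_\eta$.

Differentiating a Gaussian density in an off-diagonal covariance entry amounts to differentiating it in the two corresponding variables. So the coefficient of $\Theta^\beta$ in $\K$ is a polynomial whose degree in $z_s$ is the degree of $\Theta^\beta$ in the blocks $\Theta_{st}$, $t\ne s$. If $c_\beta\ne0$, this degree is at least $m$ for all $s\in S$. Then $\beta\ge\beta'$ for some $\beta'$ with the same property and $|\beta'|\le4m$. For each of these finitely many $\beta'$, we have $\sum_{\beta\ge\beta'}(2\varepsilon_1)^{-|\beta|}|\Theta^\beta|\le C|\Theta^{\beta'}|$.
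\end{proof}

Let $\omega_{ij}=\int_{Q_i-Q_j}\omega^m$. A finite set $I\subset\Z^d$ is \emph{sparse} if $\sum_{j\in I\setminus\{i\}}\omega_{ij}\le\varepsilon$ for all $i\in I$. Since $\omega$ is uniformly continuous, we can fix $\varepsilon>0$ so small that sparseness implies $(1+C_0)\sup_{Q_i-Q_j}\omega\le\varepsilon_1$ for all distinct $i,j\in I$. With $Q_I=\bigcup_{i\in I}Q_i$, sparseness and the Schur test also give
\begin{equation}\label{e:schur}
\sup_{x\in Q_I}\int_{Q_I}\omega(x-y)^m\dd y\le C,\qquad\iint_{Q_I^2}|\phi(x)\phi'(y)|\,\omega(x-y)^m\dd x\,\dd y\le C\|\phi\|_2\|\phi'\|_2 .
\end{equation}

\begin{proposition}\label{prop:U}
Let $I$ be sparse and let $A,B\subset Q_I$ be Borel sets. Then
\[
U(A,B)=\sum_{i\ne j}\nu^\sharp(A\cap Q_i)\,\nu^\sharp(B\cap Q_j)
\]
satisfies $\E[U(A,B)^2]\le C\,\mm(A)\,\mm(B)$, where $C$ does not depend on $I$, $A$, $B$ or $h$.
\end{proposition}
\begin{proof}
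Put $a_i=\nu^\sharp(A\cap Q_i)$, $b_i=\nu^\sharp(B\cap Q_i)$, $a^{(i)}=\sum_{j\ne i}a_j$ and $b^{(i)}=\sum_{j\ne i}b_j$. Sorting the terms of the square by their coincidences gives
\begin{equation}\label{e:square}
U(A,B)^2=\sum_{i,j,i',j'\text{ distinct}}a_ib_ja_{i'}b_{j'}+\sum_i\big(a_ib^{(i)}+b_ia^{(i)}\big)^2-\sum_{\{i,j\},\,i\neq j}(a_ib_j+a_jb_i)^2 .
\end{equation}
We discard the last sum. Steps 1 and 2 treat the second sum, and Step 3 treats the first. Let $\phi_A=\sum_iH_i\one_{A\cap Q_i}$, so that $\|\phi_A\|_2^2\le\mm(A)$.

A \emph{local measure} in $Q_i$ is a measure on paths of the form $\QQ[\Phi]=\E[\Psi\Phi\,|\,Z_L=z]$. Here $(L,z)$ is a constraint involving at most two points $x,x'\in Q_i$, and $\Psi\ge0$ is such that $\Psi^2$ is a polynomial of degree at most $4(k+m)$ in $(X(x),X(x'))$. By the equivalence of moments of Gaussian polynomials,
\begin{equation}\label{e:equiv}
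\E[\Psi^2\,|\,Z_L=z]^{1/2}\le C\,\QQ[1].
\end{equation}
For $F\subset Q_i$, expand $\tau(F)^2$ and apply \eqref{e:KR}, treating the diagonal separately when $k=d$ and absorbing the density factors into $\Psi$. This writes $\tau(F)^2\,\dd\PP$ as a mixture of local measures in $Q_i$:
\begin{equation}\label{e:mix}
\E[\tau(F)^2\Phi]=\int\QQ_\beta[\Phi]\,\dd\beta .
\end{equation}

\emph{Step 1. If $\QQ$ is a local measure in $Q_i$ and $F\subset Q_j$, with $i\ne j$ in $I$, then}
\begin{equation}\label{e:step1}
\QQ[\tau(F)^2]\le CH_iH_j\,\QQ[1]\,\E[\tau(F)^2].
\end{equation}
Let $(\Psi_\beta,L_\beta,z_\beta)$ be the data of the measures in \eqref{e:mix}. Formula \eqref{e:KR} for the conditioned field gives
\[
\QQ[\tau(F)^2]=\int\K_\beta(z,z_\beta)\,\E[\Psi\Psi_\beta\,|\,Z_L=z,\,Z_{L_\beta}=z_\beta]\,\dd\beta,
\]
where $\K_\beta$ is the density of Lemma~\ref{lem:dec} for $(Z_L,Z_{L_\beta})$. Let $Y$ be an orthonormal basis of the orthogonal complement of $L$ in $L+L_\beta$. The conditioning reads $Z_L=z$, $Y=y$, with $|y|\le C(|z|+|z_\beta|)$. The function $y\mapsto\E[\Psi^2\,|\,Z_L=z,Y=y]$ is a non-negative polynomial of bounded degree in at most $2k$ variables. By \eqref{e:equiv}, its Gaussian mean is at most $C\QQ[1]^2$. So it is bounded by $C(1+|y|)^C\QQ[1]^2$. The same argument applies to $\Psi_\beta$. By Cauchy--Schwarz and \eqref{e:constraint}, the integrand is at most
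\[
Ce^{2\eta(|z|^2+|z_\beta|^2)}\,\QQ[1]\,\QQ_\beta[1]\le CH_iH_j\,\QQ[1]\,\QQ_\beta[1].
\]
This proves \eqref{e:step1}. In particular, all the terms in \eqref{e:square} are integrable.

\smallskip
\emph{Step 2. If $\QQ$ is a local measure in $Q_i$, with $i\in I$, then}
\begin{equation}\label{e:step2}
\QQ[(b^{(i)})^2]\le CH_i\,\QQ[1]\,\mm(B).
\end{equation}
Let $V\supset L$ be the span of $X(x)$ and $X(x')$, and put $\theta(y)=\|\E[Z_VX(y)^T]\|$. Since $(X(x),X(x'))$ may be nearly degenerate, $\omega$ does not control $\theta$ pointwise. We use an integral bound instead. Let $Z$ be a coordinate of $Z_V$ and $X_l$ a coordinate of $X$. For $\phi\in L^2(Q_I)$, by \eqref{e:schur},
\[
\Big|\int\phi(y)\,\E[ZX_l(y)]^m\dd y\Big|=\Big|\Big\langle Z^{\otimes m},\int\phi(y)X_l(y)^{\otimes m}\dd y\Big\rangle\Big|\le C\|\phi\|_2 .
\]
By duality, $\int_{Q_I}\theta^{2m}\le C$. Also $|\theta(y)-\theta(y')|^2\le\E|X(y)-X(y')|^2$. Hence $\theta$ exceeds $\varepsilon_1$ in at most $C$ cells of $Q_I$. By Cauchy--Schwarz and \eqref{e:step1}, the part of $b^{(i)}$ coming from these cells satisfies \eqref{e:step2}. The sum $\sum_{j\neq i}\QQ[b_j^2]$ satisfies the same bound.

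Let $\lambda$ be the image of $\QQ$ under $Z_V$. By Cauchy--Schwarz and \eqref{e:equiv}, $\|\lambda\|_\eta\le CH_i\QQ[1]$. For two distinct remaining cells, condition on $Z_V$ and apply \eqref{e:KR}:
\[
\QQ[b_jb_{j'}]=\int_{B\cap Q_j}\int_{B\cap Q_{j'}}\Big(\int\K\,\dd\lambda\,\dd\lambda^\sharp_y\,\dd\lambda^\sharp_{y'}\Big)\dd y'\,\dd y,
\]
where $\K$ corresponds to $(Z_V,X(y),X(y'))$. By Lemma~\ref{lem:dec}, the sum of these terms is at most
\[
CH_i\QQ[1]\iint\phi_B(y)\phi_B(y')\big(\omega(y-y')^m+\theta(y)^m\theta(y')^m\big)\dd y\,\dd y'\le CH_i\QQ[1]\,\|\phi_B\|_2^2 .
\]
This proves \eqref{e:step2}. With \eqref{e:mix}, we get $\E[(a_ib^{(i)})^2]\le C\mm(A\cap Q_i)\mm(B)$. By symmetry, the second sum in \eqref{e:square} has expectation at most $C\mm(A)\mm(B)$.

\smallskip
\emph{Step 3.} If $S$ contains all the indices in Lemma~\ref{lem:dec}, then $\prod_{s<t}\theta_{st}^{\kappa_{st}}\le\prod_s\max_{t\neq s}\theta_{st}^{m/2}$. So, by \eqref{e:KR}, the first sum in \eqref{e:square} has expectation at most
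\[
C\int_{Q_I^4}\prod_{s=1}^4\Big(\phi_s(x_s)\max_{t\ne s}\omega(x_s-x_t)^{m/2}\Big)\dd\underline x,\qquad(\phi_1,\dots,\phi_4)=(\phi_A,\phi_B,\phi_A,\phi_B).
\]
Split the domain according to the maximizers $t(s)$, breaking ties by a fixed order on unordered pairs. Every cycle of the map $s\mapsto t(s)$ then has length two. Integrate the vertices outside the cycles one at a time, starting from the leaves. By Cauchy--Schwarz and the first bound in \eqref{e:schur}, each gives a factor $C\|\phi_s\|_2$. By the second bound, each cycle $\{s,t\}$ gives $C\|\phi_s\|_2\|\phi_t\|_2$. The total is at most $C\mm(A)\mm(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{ss:max}

Theorem~\ref{thm3} is the case $h=0$ of the following statement.

\begin{proposition}\label{prop:max}
Let $h$ be a stationary $\CC^1$ random field independent of $f$, and define $\nu^\sharp$, $\tau$ and $\mm$ conditionally on $h$. If $\E[\mm(Q_0)^2]<\infty$ for some $\eta_0>0$, then the fields $t\mapsto(R^dD_m(R))^{-1/2}\nu^\sharp([0,Rt])$ are $L^2$-tight.
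\end{proposition}

A \emph{block} is a rectangle that is a union of cells. We use the inequality of Bickel and Wichura \cite[Theorem 1 and the bound preceding it]{BW71} in the following form. Let $S$ be a random additive function on the sub-blocks of a block $B$, and $\alpha$ a finite measure. Suppose that $\E[S(A)^2S(A')^2]\le\alpha(A\cup A')^2$ for all disjoint sub-blocks $A,A'$. Then, with constants depending only on $d$,
\begin{equation}\label{e:BW}
\max_{A\subset B}|S(A)|\le C(|S(B)|+M),\qquad\text{where}\quad\PP(M>x)\le Cx^{-4}\alpha(B)^2\quad\text{for }x>0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $\mathcal B$ be the union of the cells meeting $[0,R]^d$. For each such cell $Q_i$, we have $\sum_{Q_j\subset\mathcal B}\omega_{ij}\le2^dD_m(R)$. Color these cells with $N=\lceil2^dD_m(R)/\varepsilon\rceil\asymp D_m(R)$ colors, so as to minimize the sum of $\omega_{ij}$ over pairs of distinct cells of equal color. Recoloring one cell cannot decrease this sum, so every color class $I$ is sparse. (This is Lov\'asz's argument \cite{Lov66}.)

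For a union of cells $B$, put $Y(B)=\sum_{Q_i\subset B}\tau(Q_i)^2$. Write $A_I=A\cap Q_I$. For every Borel set $A\subset B\subset\mathcal B$,
\begin{equation}\label{e:diag}
\nu^\sharp(A_I)^2\le|U(A_I,A_I)|+Y(B_I).
\end{equation}
By stationarity, $\E[\mm(B)^2]\le C|B|^2$.

\smallskip
\emph{Blocks.} If $A,A'$ are disjoint blocks, then $\nu^\sharp(A_I)\nu^\sharp(A'_I)=U(A_I,A'_I)$. By Proposition~\ref{prop:U}, we may apply \eqref{e:BW} to each color class, conditionally on $h$. Use \eqref{e:diag} for the term $S(B)$, and sum over the colors with Cauchy--Schwarz. For each block $B\subset\mathcal B$, we obtain
\begin{equation}\label{e:blocks}
\max_{\text{blocks }A\subset B}|\nu^\sharp(A)|\le M_B+C\sqrt{NY(B)},\qquad\|M_B\|_3\le C\sqrt{N|B|}.
\end{equation}

\emph{Layers.} A \emph{layer} is a block $\Sigma\subset\mathcal B$ that is one cell thick in one direction and has full width in the others. There are $O(R)$ layers. Subdivide each side of $\Sigma$ dyadically, down to a mesh of order $R^{-2d}$. Every rectangle of this fine grid is a disjoint union of at most $C(\log R)^d$ dyadic rectangles $F$. Every point belongs to at most $C(\log R)^d$ of the $F$. Since $U$ is biadditive, Proposition~\ref{prop:U} gives
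\[
\E\Big[\max_{A}U(A_I,A_I)^2\,\Big|\,h\Big]\le C(\log R)^{2d}\sum_{F,F'}\mm(F_I)\mm(F'_I)\le C(\log R)^{4d}\,\mm(\Sigma_I)^2,
\]
where the maximum is over the rectangles of the fine grid.

An arbitrary rectangle $A\subset\Sigma$ lies between two such rectangles $A^-\subset A^+$ with $|A^+\setminus A^-|\le CR^{-d}$. As $\nu$ is a positive measure,
\[
|\nu^\sharp(A)|\le\max_\pm|\nu^\sharp(A^\pm)|+M',\qquad M'=C\Big(R^{-d}\int_{\mathcal B}P_x(X(x))^2\dd x\Big)^{1/2}.
\]
Together with \eqref{e:diag}, this gives
\begin{equation}\label{e:layers}
\sup_{\text{rectangles }A\subset\Sigma}|\nu^\sharp(A)|\le M''_\Sigma+\sqrt{NY(\Sigma)}+M',\qquad\|M''_\Sigma\|_4\le C(\log R)^d\sqrt{NR^{d-1}}.
\end{equation}
In particular, $\|\max_\Sigma M''_\Sigma\|_4\le CR^{-1/4}(\log R)^d\sqrt{NR^d}$.

\smallskip
\emph{Conclusion.} Let $1/R\le\delta\le1$. Choose $O(1/\delta)$ blocks $B\subset\mathcal B$ of volume at most $C\delta R^d$, such that each layer, and each rectangle $A\subset[0,R]^d$ with a side of length at most $\delta R$, is contained in one of them. Such an $A$ is the disjoint union of a block and of at most $2d$ rectangles contained in layers. By \eqref{e:blocks} and \eqref{e:layers},
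\[
\sup_A\frac{\nu^\sharp(A)^2}{NR^d}\le C\delta\max_BT_B+CT',\qquad T_B=\frac{M_B^2}{N|B|}+\frac{Y(B)}{|B|},\qquad T'=\frac{\max_\Sigma(M''_\Sigma)^2+(M')^2}{NR^d}.
\]
Averages of identically distributed integrable variables are uniformly integrable. Hence the $T_B$ and $T'$ are uniformly integrable over all $R$ and $B$, and $\E T'\to0$. The choice $\delta=1$ gives the first condition of $L^2$-tightness. For every $x>0$,
\[
\delta\,\E\max_BT_B\le\delta x+C\sup_{R,B}\E[T_B\one_{\{T_B>x\}}],
\]
and this gives the second.
\end{proof}

\subsection{Spectral formulas}

From now on $h=0$ unless otherwise stated, and we write $\lambda$ and $G_q$ for $\lambda_x$ and $G_{q,x}$. The spectral approach to variance lower bounds follows \cite{Gas25}. We first record a standard comparison.

Let $B=\prod_j[0,\ell_j]$. For a finite positive measure $\alpha$, set $\En_B(\alpha)=|B|\sum_F\alpha(F)^2$, where $F$ runs over the lattice tiling of $\R^d$ by translates of $\prod_j[0,1/\ell_j)$. We write $\En_R$ when $B=[0,R]^d$.

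\begin{lemma}\label{lem:box}
With constants depending only on $d$, the quantity $\En_B(\alpha)$ is comparable to each of
\[
\frac1{|B|}\iint|\hat\one_B(u-v)|^2\dd\alpha\,\dd\alpha,\qquad\frac1{|B|}\iint\prod_j\min\big(\ell_j^2,|u_j-v_j|^{-2}\big)\dd\alpha\,\dd\alpha,\qquad\int_{B-B}|\hat\alpha|^2 ,
\]
and to $\En_{2B}(\alpha)$. For a complex measure $\beta$, one has $\int_{B-B}|\hat\beta|^2\le C\En_B(|\beta|)$.
\end{lemma}
\begin{proof}
Since $|\hat\one_B|\ge c|B|$ on $F-F$, the first quantity dominates $\En_B$. The second dominates the first, and is at most $C\En_B$ by the Schur test on the tiles. The second is also stable under doubling $B$. Finally, the first equals $|B|^{-1}\iint_{B^2}|\hat\alpha(x-y)|^2\dd x\,\dd y$. So it is at most the third, and it dominates the third once $B$ is replaced by $2B$. This last bound also applies to $\beta$.
\end{proof}

Let $\Gamma_q=\nabla^qG_q/\sqrt{q!}$, seen as a symmetric complex $q$-linear form. Then $\|\Gamma_q\|=\|G_q\|_{L^2(\varphi)}$. Suppose that the spectral measure of $X$ is $\sum_j\chi_j(u)\chi_j(u)^*\mu(\dd u)$, with $\chi_j(u)\in\mathbb C^n$. By \eqref{e:chaos},
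\begin{equation}\label{e:spec}
\Var\nu_q(A)=\sum_{j_1,\dots,j_q}\int|\hat\one_A(u_1+\dots+u_q)|^2\,\big|\Gamma_q(\chi_{j_1}(u_1),\dots,\chi_{j_q}(u_q))\big|^2\dd\mu^{\otimes q}.
\end{equation}
Let $\varphi_\Sigma$ be the centered Gaussian density with covariance $\Sigma>0$, and put $\rho(\Sigma)=\int(\varphi_\Sigma/\varphi)\,\dd\lambda$. This is the Kac--Rice intensity obtained when $X(0)$ is given the covariance $\Sigma$. In particular, $\rho=\rho(\mathrm{Id})$ is the intensity of $\nu$. The function $\rho(\cdot)$ is real-analytic, and the heat equation gives its Taylor series:
\begin{equation}\label{e:taylor}
\rho(\mathrm{Id}+M)=\sum_{r\ge0}\frac{\sqrt{(2r)!}}{2^rr!}\,\langle\Gamma_{2r},M^{\otimes r}\rangle .
\end{equation}

Assumption $(A1)$ implies $\rho>0$. Indeed, given $f(0)=0$, the support of $\nabla f(0)$ is a linear space $\mathcal M$ of matrices, and $\mathcal Me=\R^k$ for all $e\neq0$. Let $M_0\in\mathcal M$ have maximal rank. If this rank were less than $k$, we could choose $e\in\ker M_0$ and $M\in\mathcal M$ with $Me\notin\operatorname{Im}M_0$. Then $M_0+sM$ would have larger rank for small $s\ne0$.

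\subsection{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{lem:fidi}
Assume $(A1)$, $(A2)$ and $\omega\in L^4$. Suppose that for every $t$, in $L^2(\PP)$,
\[
\nu_2([0,Rt])=\int_{[0,Rt]}\cen{G(Y(x))}\dd x+o(R^{d/2}),
\]
where $G$ is a quadratic form and $Y$ is a stationary vector field in the Gaussian space of $f$, with continuous square-integrable covariance. Then $R^{-d}\sigma_R^2\to\gamma\in[0,\infty)$, and the finite-dimensional distributions of $R^{-d/2}\nut([0,Rt])$ converge to those of $\sqrt\gamma\,W$.
\end{lemma}
\begin{proof}
Let $\phi$ be a linear combination of indicators of rectangles. The Breuer--Major theorem for vector fields \cite{BM83,Arc94} applies to a functional in the $q$-th chaos of a field with covariance in $L^q$. It shows that, for each $q\geq2$, $R^{-d/2}\int\phi(x/R)\,\nu_q(\dd x)$ converges to $\mathcal N(0,c_q\|\phi\|_2^2)$, with convergence of variances. The convergence is joint over finitely many $q$, with independent limits, by the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP12}.

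It remains to bound the tails. Mehler's formula with parameter $1/3$ gives $|G_q(z)|\le C3^{q/2}\|\Gamma_q\|e^{|z|^2/8}$. Since $\|\Gamma_q\|^2=\lambda(G_q)$, we get $\|\Gamma_q\|^2\le C3^q$. Therefore
\[
|\E[G_q(X(x))G_q(X(y))]|\le C(3\,\omega(x-y))^q .
\]
As $\omega$ tends to zero at infinity, it exceeds $1/6$ on $Q_i-Q_j$ for only finitely many values of $i-j$. Use Cauchy--Schwarz for these pairs of cells, and the last bound for the others. For every block $B$ and $q\geq4$, this gives
\[
\Var\nu_{\ge q}(B)\le C|B|\big(\Var\nu_{\ge q}(Q_0)+2^{-q}\big),
\]
and the bracket tends to zero as $q\to\infty$. By Theorem~\ref{thm3} with $m=4$, replacing $[0,Rt]$ by a nearest block changes $\nu_{\ge q}$ by $o(R^{d/2})$ in $L^2(\PP)$.
\end{proof}

Assume now that $\omega\in L^2$. Lemma~\ref{lem:fidi} applies with $Y=X$, and $R^{-d/2}\nut([0,Rt])$ is $L^2$-tight by Theorem~\ref{thm3} with $m=2$. It remains to prove that $\gamma>0$. Suppose that $\gamma=0$. We show that adding plane waves to $f$ then cannot change the nodal intensity, and that this is absurd.

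The field $f$ has a matrix spectral density. Let $a_1(u),\dots,a_k(u)$ be the columns of its square root, so that $a_j(-u)=\overline{a_j(u)}$. Put $\chi(u,a)=T(a,iau^T)$. Then \eqref{e:spec} holds with $\chi_j(u)=\chi(u,a_j(u))$ and $\mu$ the Lebesgue measure. Let $\mathcal S$ be the union over $j$ of the essential ranges of $u\mapsto(u,a_j(u))$. We claim that
\begin{equation}\label{e:vanish}
\Gamma_{2r}(z_1,\bar z_1,\dots,z_r,\bar z_r)=0\qquad\text{for all }r\ge1\text{ and }z_1,\dots,z_r\in\chi(\mathcal S).
\end{equation}
Otherwise, one of the factors $|\Gamma_{2r}(\cdots)|^2$ in \eqref{e:spec} would be bounded below on $\prod_s(E_s\times(-E_s))$, for some bounded sets $E_s$ of positive measure. Lemma~\ref{lem:box} with $\alpha=\one_{E_1}*\dots*\one_{E_r}$ would then give $\sigma_R^2\ge cR^d$.

Given $(u_s,b_s)\in\mathcal S$ for $s\le r$, let $w_s(x)=\Rea(\zeta_sb_se^{iu_s\cdot x})$. The real and imaginary parts of the $\zeta_s$ are standard Gaussian variables, independent of each other and of $f$. The nodal intensity of $f+\sum_s\sqrt{t_s}\,w_s$ is $\rho(\mathrm{Id}+\sum_st_s\Rea(z_s\otimes\bar z_s))$, where $z_s=\chi(u_s,b_s)$. By \eqref{e:taylor}, \eqref{e:vanish} and analyticity, it equals $\rho$ for all $t_s\ge0$.

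We choose the waves inductively, starting from $V_0=\{0\}$. Suppose $V_{s-1}\ne\R^k$. Since $f(0)$ is non-degenerate, there is a set of positive measure of frequencies $u_s$ for which some $(u_s,b_s)\in\mathcal S$ has $b_s\notin V_{s-1}+iV_{s-1}$. Pick one, and put $V_s=V_{s-1}+\operatorname{span}(\Rea b_s,\operatorname{Im}b_s)$. If $s=k$, we also require $|u_1\wedge\dots\wedge u_k|\ne\pi^k\rho$; since $\rho>0$, this excludes only a null set. Stop when $V_r=\R^k$.

Let $\Pi_s$ be the orthogonal projection on $V_s\cap V_{s-1}^\perp$, and take $t_s=t^{r+1-s}$. The invertible map $\sum_st_s^{-1/2}\Pi_s$ does not change the zeros of $f+\sum_s\sqrt{t_s}\,w_s$. As $t\to\infty$, the transformed field converges to $\sum_s\Pi_sw_s$, whose value at $0$ is non-degenerate. By continuity of the Kac--Rice intensity in the covariance, this limit also has intensity $\rho$.

If some $\Pi_s$ has rank two, then $\Pi_sw_s$ a.s.\ never vanishes, and the intensity is $0$. Otherwise $r=k$, and the limit consists of $k$ independent scalar plane waves, with intensity $\pi^{-k}|u_1\wedge\dots\wedge u_k|$. In both cases the intensity differs from $\rho$, a contradiction. \qed

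\smallskip
This also proves Theorem~\ref{thm2}(i) for $k\ge2$.

\subsection{Scalar fields: second and fourth chaos}

Let $k=1$ and $\E f(0)^2=1$. Let $\mu$ be the spectral measure of $f$, and $\Lambda$ the covariance of $\nabla f(0)$. Write $\langle u\rangle^2=1+|u|^2$ and $\mut=\langle u\rangle^2\mu$. We take $X=(f,\Lambda^{-1/2}\nabla f)$, so that \eqref{e:spec} holds with the single vector $\chi(u)=(1,i\Lambda^{-1/2}u)$.

Let $\varpi$ be the probability measure on the unit sphere with density proportional to $(e^T\Lambda e)^{1/2}$, and put $\beta_u(e)=(u\cdot e)^2/(e^T\Lambda e)$. The norm of a vector $y$ is proportional to the spherical mean of $|y\cdot e|$. Hence, for real $s$ and $z=(s,i\Lambda^{-1/2}u)$,
\begin{equation}\label{e:rho1}
\rho\big(\mathrm{Id}+t\Rea(z\otimes\bar z)\big)=\frac{\rho}{\sqrt{1+ts^2}}\int\sqrt{1+t\beta_u}\,\dd\varpi .
\end{equation}

\begin{lemma}\label{lem:lower}
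If $d\ge2$, then $\sigma_R^2\ge cR^d\En_R(\mut*\mut)\ge c'R^dD_4(R)\geq c''R^d$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma_2(z,\bar z)=\Gamma_4(z,\bar z,z,\bar z)=0$. Then \eqref{e:taylor} and \eqref{e:rho1} give $\int\beta_u\dd\varpi=s^2$ and $\int\beta_u^2\dd\varpi=s^4$. So $\beta_u$ is identically $s^2$. It vanishes at any $e\perp u$, and therefore $(s,u)=0$.

By compactness of the unit sphere in $(s,u)$, we can thus partition $\R^d$ into finitely many Borel sets $E$, each with an $r\in\{1,2\}$ such that
\[
\big|\Gamma_{2r}\big(\chi(u_1),\overline{\chi(v_1)},\dots,\chi(u_r),\overline{\chi(v_r)}\big)\big|\ge c\prod_s\langle u_s\rangle\langle v_s\rangle\qquad\text{for all }u_s,v_s\in E.
\]
Let $\alpha=\one_E\mut$. By \eqref{e:spec} and Lemma~\ref{lem:box},
\[
\sigma_R^2\ge cR^d\int_{[-R,R]^d}|\hat\alpha|^{2r}\ge c'R^d\int_{[-R,R]^d}|\hat\alpha|^4.
\]
Summing over $E$ gives the first inequality. The entries of the covariance of $X$ are Fourier transforms of measures dominated by $C\mut$, so Lemma~\ref{lem:box} gives the second.
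\end{proof}

We turn to the second chaos, in any dimension $d\geq1$. Let $\Qf(u)=\int\beta_u\dd\varpi$, a positive definite quadratic form with polar form $\Qf(u,v)$. Since $\lambda$ is carried by $\{f=0\}$, the polynomial $G_2$ has no term $f\,\partial_jf$. So \eqref{e:taylor} and \eqref{e:rho1} give
\[
\nu_2(A)=\frac\rho2\int_A\cen{\Qf(\nabla f)-f^2}\dd x=\frac\rho2\,I_K(A),\qquad K(u,v)=\Qf(u,v)-1.
\]
Here $I_K(A)$ denotes the double Wiener--It\^o integral with spectral kernel $\hat\one_A(u-v)K(u,v)$. Its variance is $2\iint|\hat\one_A(u-v)|^2K(u,v)^2\dd\mu\,\dd\mu$.

Put $a=\Qf-1$. Let $f_\pm$ be the fields obtained from $f$ by the Fourier multipliers $\sqrt{a_\pm}$; they are independent. We split $I_K$ into a bulk term and a boundary term:
\[
I_K=I_{K_0}+I_{K-K_0},\qquad K_0(u,v)=\sqrt{a_+(u)a_+(v)}-\sqrt{a_-(u)a_-(v)}.
\]
For Berry's model $K_0$ vanishes on the spectrum, and $I_K$ is the boundary integral of \cite{NPR19,NPV23}. In general, $I_{K_0}(A)=\int_A\cen{f_+^2-f_-^2}\dd x$, and
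\[
\Var I_{K_0}(A)\asymp b(A):=\iint_{A^2}\widehat{|a|\mu}(x-y)^2\dd x\,\dd y .
\]
Let $b_R=b([0,R]^d)$. By Lemma~\ref{lem:box},
\begin{equation}\label{e:b}
b_R\asymp R^d\En_R(|a|\mu),\qquad b(A)\le C|A|R^{-d}b_R\quad\text{for }A\subset[0,R]^d .
\end{equation}
Write $w=u-v$. We have $2K=a(u)+a(v)-\Qf(w)$, and $K_0$ lies between $a(u)$ and $a(v)$. Also $|K|+|K_0|\le C\langle u\rangle\langle v\rangle$. Hence
\begin{equation}\label{e:KK0}
|K-K_0|\le\tfrac12|a(u)-a(v)|+\tfrac12\Qf(w),\qquad|K-K_0|\le C\min(1,|w|)\langle u\rangle\langle v\rangle .
\end{equation}

\begin{lemma}\label{lem:bd}
Let $e_R=R^{d-2}\En_R(\mut)$. For every rectangle $A\subset[0,R]^d$,
\[
\Var I_{K-K_0}(A)\le C\log R\,\sqrt{e_R(b_R+e_R)}.
\]
\end{lemma}
\begin{proof}
Let $\Pi(w)=\prod_j\min(R^2,w_j^{-2})$, so that $|\hat\one_A|^2\le C\Pi$. Let $\Pi_l$ be this product without its $l$-th factor, and $w^{(l)}$ the vector $w$ without its $l$-th coordinate. Define
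\[
\alpha(u)=\frac{|a(u)|}{\langle u\rangle^2}+\frac1R,\qquad M(u,v)=\frac{\Pi(w)\,|K-K_0|^2}{\langle u\rangle^2\langle v\rangle^2(\alpha(u)+\alpha(v))}.
\]
If $u$ or $v$ is outside a large fixed ball, then $\alpha(u)+\alpha(v)\ge c$, and $M\le C\Pi(w)\min(1,|w|)$. Suppose that both are in this ball. Then \eqref{e:KK0} gives $|K-K_0|^2\le C(|a(u)|+|a(v)|)|w|+C\sum_lw_l^4$. Moreover,
\[
a(u)=a(v)+\partial_la(v)\,w_l+\Qf(e_l)\,w_l^2+O(|w^{(l)}|),
\]
so that $w_l^2\le C(|a(u)|+|a(v)|+|\partial_la(v)|+|w^{(l)}|)$. Since $\Pi(w)w_l^2\le\Pi_l(w)$, we get
\[
M(u,v)\le C\Pi(w)\min(1,|w|)+C\sum_l\Pi_l(w)\Big(1+R|w^{(l)}|+\frac{|\partial_la(v)|}{|a(v)|+1/R}\Big).
\]

For tiles $F,F'$ of side $1/R$, let $M_{FF'}$ be the supremum of $M$ on $F\times F'$. We claim that
\[
\sum_{F'}M_{FF'}\le CR^{2d-1}\log R .
\]
For the term $\Pi(w)\min(1,|w|)$, use $\sum_{j\geq1}j^{-2}\min(1,j/R)\le CR^{-1}\log R$. For the term $\Pi_l(w)(1+R|w^{(l)}|)$, there are $O(R)$ relevant tiles in the direction $l$, and the other directions contribute $CR^{2d-2}\log R$. For the last term, note that $|a|+1/R$ varies by a bounded factor on a tile, and $\partial_la$ varies by $O(1/R)$. Also, $a$ has two intervals of monotonicity on each line. So the sum of the fraction along a row of tiles in the direction $l$ is at most
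\[
CR+CR\int_{|v_l|\le C}\frac{|\partial_la|}{|a|+1/R}\,\dd v_l\le CR\log R,
\]
and the other directions contribute $CR^{2d-2}$. This proves the claim.

Since $M$ is symmetric, the Schur test gives
\[
\Var I_{K-K_0}(A)\le C\iint M(u,v)\alpha(u)\,\dd\mut\,\dd\mut\le CR^{2d-1}\log R\,\Big(\sum_F\mut(F)^2\sum_F(\alpha\mut)(F)^2\Big)^{1/2}.
\]
The first sum is $R^{2-2d}e_R$, and the second is at most $CR^{-2d}(b_R+e_R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(i) for $k=1<d$, and of Corollary \ref{cor}}

We first check that, in each case of the theorem,
\begin{equation}\label{e:crit}
e_R\le CR^{-c}(\sigma_R^2+b_R).
\end{equation}
\begin{itemize}
\item Let $d\le3$. By Cauchy--Schwarz and Lemmas~\ref{lem:box} and \ref{lem:lower},
\[
\En_R(\mut)\le CR^{d/2}\En_R(\mut*\mut)^{1/2}\le CR^{d/2}\En_R(\mut*\mut)\le CR^{-d/2}\sigma_R^2 .
\]
So $e_R\le CR^{d/2-2}\sigma_R^2$.
\item Let $d\geq4$ and $\omega\in L^p$, where we may assume $2\le p<2d/(d-2)$. The Fourier transform of $\mut$ is bounded by $C\omega$. By H\"older's inequality, $\En_R(\mut)\le CR^{d(1-2/p)}$, and the exponent is less than $2$. We conclude with $\sigma_R^2\ge cR^d$.
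\item Let $f$ be isotropic. The restriction of $\mut$ to $\{|a|\le1/2\}$ is a mixture of uniform measures on spheres with radii bounded below. Its Fourier transform is therefore $O(|x|^{-(d-1)/2})$. The rest of $\mut$ is dominated by $C|a|\mu$. Hence $e_R\le C(R^{d-1}+R^{-2}b_R)$.
\end{itemize}
By Lemma~\ref{lem:bd} and \eqref{e:crit}, $b_R\le C\sigma_R^2+CR^{-c}(\sigma_R^2+b_R)$. For large $R$ and all rectangles $A\subset[0,R]^d$, it follows that
\begin{equation}\label{e:final}
b_R\le C\sigma_R^2,\qquad\Var I_{K-K_0}(A)\le CR^{-c}\sigma_R^2 .
\end{equation}
Let $s=|A|/R^d$. By \eqref{e:b}, \eqref{e:final} and the trivial bound $\Var\nu_2(A)\le C|A|^2$,
\[
\sigma_R^{-2}\Var\nu_2(A)\le C\min(s+R^{-c},\,s^2R^d)\le Cs^{c'}.
\]
For the last inequality, use the first bound when $s\ge R^{-d}$ and the second otherwise. By hypercontractivity and the Kolmogorov--Chentsov criterion, $\sigma_R^{-1}\nu_2([0,Rt])$ is $L^2$-tight. So is $\sigma_R^{-1}\nu_{\ge4}([0,Rt])$, by Theorem~\ref{thm3} and Lemma~\ref{lem:lower}. This proves Theorem~\ref{thm2}(i) for $k=1<d$.

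Suppose in addition that $\liminf R^{-d}\sigma_R^2<\infty$. By Lemma~\ref{lem:lower} and \eqref{e:final}, $\omega\in L^4$ and $|a|\mu$ has a density in $L^2$. Thus $f_\pm$ have square-integrable covariances. Theorem~\ref{thm3} and \eqref{e:final} give $\sigma_R^2\le CR^d+CR^{-c}\sigma_R^2$. So $\sigma_R^2=O(R^d)$, and the boundary term has variance $o(R^d)$. Lemma~\ref{lem:fidi} applies with $Y=(f_+,f_-)$, and $\gamma>0$ by Lemma~\ref{lem:lower}. This proves Corollary~\ref{cor}. \qed

\subsection{Proof of Theorem \ref{thm2}(i) for $k=d=1$}\label{ss:one}

Rescale so that $\Lambda=1$. Then $a(u)=u^2-1$ and $\chi(u)=(1,iu)$. The proof of Lemma~\ref{lem:lower} fails at $u=\pm1$, which is the special frequency of Assaf, Buckley and Feldheim \cite{ABF23}. We deal with it by conditioning on the nearby part of the spectrum.

Since $f$ is not a sinusoid and $\int u^2\dd\mu=\int\dd\mu$, the measure $\mu$ is not carried by $\{0,\pm1\}$. In particular, $b_R\ge cR$. By \eqref{e:KK0}, $\Var I_{K-K_0}(A)\le C$ for all intervals $A$. Hence
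\begin{equation}\label{e:b1}
cR\le b_R\le C\sigma_R^2 .
\end{equation}
Let $S=\{u:||u|-1|\le\delta\}$, with $\delta<1/2$. Write $f=g+h$, where $h$ and $g$ are the independent spectral components on $S$ and on its complement. For small $\delta$, the process $g$ satisfies $(A1)$, and $\mu(S)(1+\delta)^2\le\kappa$ for some $\kappa\in(0,1)$. We fix such a $\delta$.

By Geman's theorem \cite{Gem72}, $(A2)$ implies \eqref{e:geman} for $f$, and hence for $g$. The process $h$ is smooth. By Lemma~\ref{lem:second} and Fernique's theorem, Proposition~\ref{prop:max} applies to the field $g$ with shift $h$, with $m=2$ and small $\eta_0$. Outside $S$ we have $\mut\le C|a|\mu$, so the quantity $RD_2(R)$ associated with $g$ is at most $Cb_R$. By \eqref{e:b1}, $\sigma_R^{-1}\nu^\sharp([0,Rt])$ is $L^2$-tight.

The remainder $\nu^\flat=\nu-\nu^\sharp$ is the part of $\nu$ of chaos order at most one in $g$. So $\Var\nu^\flat_q(A)$ is given by \eqref{e:spec}, restricted to the set where at most one frequency lies outside $S$. We claim that, for all intervals $A$ and all $q\geq2$,
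\begin{equation}\label{e:flat}
\Var\nu_q^\flat(A)\le Cq^6\kappa^q(1+b(A)).
\end{equation}

The bounded function $\beta(x,y)=\pi^{-1}\arctan(y/x)$ satisfies, in the sense of distributions,
\[
(y\partial_x-x\partial_y)\beta=|y|\delta_0(x)-\frac1\pi,\qquad\partial_y\beta=\frac1\pi\,\frac{x}{x^2+y^2}.
\]
Let $B$ be the $q$-linear form of its $q$-th Hermite component, normalized like $\Gamma_q$, so that $\|B\|\le1$. Rotations commute with Hermite projections. Their generator $(x,y)\mapsto(y,-x)$ maps $\chi(u)$ to $iu\chi(u)+a(u)e_2$, where $e_2=(0,1)$. With $w=\sum_ju_j$, the first identity therefore gives
\begin{equation}\label{e:winding}
\Gamma_q\big(\chi(u_1),\dots,\chi(u_q)\big)=iw\,B\big(\chi(u_1),\dots,\chi(u_q)\big)+\sum_ja(u_j)\,B\big(e_2,(\chi(u_l))_{l\ne j}\big).
\end{equation}
The form $B(e_2,\cdot)$ is proportional to that of the $(q-1)$-th Hermite component of $\partial_y\beta$. This function contains only the angular harmonics $\pm1$, and $\chi(\pm1)$ are eigenvectors of the rotations. So, for signs $s_l=\pm1$,
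\begin{equation}\label{e:harm}
B\big(e_2,\chi(s_2),\dots,\chi(s_q)\big)=0\quad\text{unless}\quad s_2+\dots+s_q=\pm1 .
\end{equation}

For $s\in\{\pm1\}^q$ and $E\subset\{1,\dots,q\}$, let $B_{E,s}$ be the value of $B$ with $e_2$ in the slots of $E$ and $\chi(s_l)$ in the others. Put $c_s=\sum_E\delta^{\#E}|B_{E,s}|$. The vectors $\chi(\pm1)/\sqrt2$ form an orthonormal basis, so $2^{-q}\sum_s|B_{E,s}|^2\le1$. By Minkowski's inequality,
\begin{equation}\label{e:cs}
2^{-q}\sum_sc_s^2\le(1+\delta)^{2q}.
\end{equation}

Write $u_l=s_l(1+\delta_l)$ with $\delta_l=|u_l|-1$, so that $\chi(u_l)=\chi(s_l)+is_l\delta_le_2$. At the cost of a factor $q^2$ in the variance, we may assume that $|\delta_1|\ge|\delta_2|\ge|\delta_l|$ for $l\geq3$. Then $|\delta_2|\le\delta$ and $1+|u_1|\le|w|+2q$.

Expand \eqref{e:winding} by multilinearity. The first term is at most $Cc_s(1+|u_1|)|w|$ in modulus. Each term with $j\ge2$ is at most $Cc_s(1+|u_1|)|\delta_2|$. For $j=1$, we have $|a(u_1)|=(1+|u_1|)|\delta_1|$, and there are two cases.
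\begin{itemize}
\item If $s_2+\dots+s_q=\pm1$, then $|\delta_1|\le|u_1\pm1|\le|w|+q|\delta_2|$, and the value of $B$ is at most $Cc_s$.
\item Otherwise the value of $B$ is at most $Cc_s|\delta_2|$ by \eqref{e:harm}, and $|\delta_1\delta_2|\le|w|+2q|\delta_2|$.
\end{itemize}
So \eqref{e:winding} is at most $Cc_s(1+|u_1|)(|w|+q|\delta_2|)\le Cq^2c_s\big((1+|u_1|)|w|+|\delta_2|\big)$. Since $|w\,\hat\one_A(w)|\le2$ and $\delta_2^2\le|a(u_1)a(u_2)|$, we get
\[
\Var\nu^\flat_q(A)\le Cq^6\int_{\R^2\times S^{q-2}}\Big(\sum_{s_1,s_2}c_s^2\Big)\Big(\langle u_1\rangle^2+|\hat\one_A(w)|^2|a(u_1)a(u_2)|\Big)\dd\mu^{\otimes q}.
\]
For fixed $u_3,\dots,u_q$, the last bracket has integral at most $C+b(A)$ in $(u_1,u_2)$. Indeed, shifting $w$ only inserts a unimodular factor in the non-negative integrand that defines $b(A)$. The remaining integral is $(\mu(S)/2)^{q-2}\sum_sc_s^2$, and \eqref{e:flat} follows from \eqref{e:cs}.

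Choose $r>2$ with $(r-1)\kappa<1$. Hypercontractivity, \eqref{e:flat}, \eqref{e:b} and \eqref{e:b1} give
\[
\|\nu^\flat(A)-\rho|A|\,\|_r\le C\sigma_R\,(|A|/R)^{1/2}
\]
for intervals $A\subset[0,R]$ with $|A|\ge1$. The same bound holds for $|A|\le1$, because $\nu^\flat$ has a stationary density with moments of all orders. The Kolmogorov--Chentsov criterion concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}(ii) for $k=1$}

Let $d\ge4$. It suffices to treat $p=2d/(d-2)\in(2,4]$. We put the spectrum on a sparse subset of a thin spherical shell. The boundary term is then negligible for each given rectangle, but not uniformly.

\smallskip
\emph{One scale.} Let $\phi$ be the Fourier transform of a smooth radial probability density supported in the unit ball. Let $\mathfrak G$ be the group of signed permutations of the coordinates. For an integer $R$, let $N=R^{d-2}$, and let $u_1,\dots,u_N$ be independent points with the uniform law $\varsigma$ on the unit sphere. Define a probability measure $\mu_R$ by
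\[
\hat\mu_R(x)=\frac{\phi(x/R)}{N\,\#\mathfrak G}\sum_{i\le N}\sum_{g\in\mathfrak G}\cos(gu_i\cdot x).
\]
We have $\E\hat\mu_R(x)=\hat\varsigma(x)\phi(x/R)$, with $|\hat\varsigma(x)|\le C(1+|x|)^{-(d-1)/2}$. For $2\le r\le4$, the $r$-th central absolute moment of $\hat\mu_R(x)$ is at most $CN^{-r/2}|\phi(x/R)|^r$. Put
\[
\|F\|_*^2=\sum_l\int_{|x_l|\le1}\frac{F(x)^2}{1+|x|}\,\dd x .
\]
Integrate these bounds, noting that $N^{p/2}=R^d$. By Markov's inequality and the law of large numbers, we can fix the points, for each $R$, so that
\begin{equation}\label{e:norms}
\|\hat\mu_R\|_p\le C,\qquad\|\hat\mu_R\|_2\le CR,\qquad\|\hat\mu_R\|_*\le C,
\end{equation}
and so that their empirical measure converges to $\varsigma$ as $R\to\infty$.

Let $f_R$ be the Gaussian field with spectral measure $\mu_R$. For integers $0\le t<R$, put
\[
V_R(t)=R^{-d/2}\int_{[0,R]^{d-1}\times[t,t+1]}\cen{|\nabla f_R|^2-f_R^2}\dd x .
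\]
We claim that
\begin{equation}\label{e:blow}
\E\max_{t}|V_R(t)|\longrightarrow\infty\qquad\text{as }R\to\infty.
\end{equation}
Realize $f_R(x)$ as $c_1N^{-1/2}\sum_{i,g}\Rea(e^{igu_i\cdot x}Y_{i,g}(x/R))$, where the $Y_{i,g}$ are independent circular complex Gaussian fields with covariance $\phi$. Let $g_*$ be the reflection of the last coordinate, and put $\zeta_i=Y_{i,\mathrm{id}}(0)$ and $\zeta_i^*=Y_{i,g_*}(0)$. We apply three operations to $V_R$. By convexity, none of them increases the expected maximum.

First, condition on all the $\zeta_i$ and $\zeta_i^*$. This replaces $f_R$, inside the centered quadratic expression, by
\[
c_1N^{-1/2}\phi(x/R)\sum_i\Rea\big(\zeta_ie^{iu_i\cdot x}+\zeta_i^*e^{ig_*u_i\cdot x}\big).
\]
Second, condition on the independent complex Gaussian variables $\zeta_i'=\zeta_i\overline{\zeta_i^*}/|\zeta_i^*|$. This averages over the common phase of each pair $(\zeta_i,\zeta_i^*)$. Only the centered $|\zeta_i|^2$, the products $\zeta_i\overline{\zeta_i^*}$ and their conjugates survive. Third, take the odd part under $\zeta'\mapsto-\zeta'$, which removes the $|\zeta_i|^2$.

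Let $s_i$ be the last coordinate of $u_i$. Then $u_i-g_*u_i=2s_ie_d$ and $u_i\cdot g_*u_i-1=-2s_i^2$. Since $R^{-d/2}N^{-1}R^{d-1}=N^{-1/2}$, we are left with the Gaussian sequence
\[
c_2N^{-1/2}\Rea\sum_i\zeta_i'\Big(s_i^2\int_t^{t+1}e^{2is_iy}\dd y+O_t(R^{-1})\Big),\qquad c_2\ne0,
\]
where the errors are deterministic and uniform in $i$. Its finite-dimensional distributions converge to those of a non-zero stationary Gaussian sequence. The covariance of the limit tends to zero at infinity, by the Riemann--Lebesgue lemma. The limit is thus a.s.\ unbounded, and \eqref{e:blow} follows from Fatou's lemma.

\smallskip
\emph{The field.} Choose $R_j\to\infty$ such that $\E\max_t|V_{R_j}(t)|\ge j2^j$. Let
\[
\mu=c_3\Big(\mu_0+\sum_{j\ge1}2^{-j}\mu_{R_j}\Big).
\]
Here $\mu_0$ has a bounded radial density with compact support, chosen so that $\int(|u|^2-1)\dd\mu=0$, and $c_3$ makes $\mu$ a probability measure. The associated field $f$ is smooth. By $\mathfrak G$-invariance, $\Lambda=\mathrm{Id}/d$. So $(A1)$ and $(A2)$ hold, and $a(u)=|u|^2-1$.

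The first bound in \eqref{e:norms} gives $\hat\mu\in L^p$. Since $\mu$ has compact support, $\omega\in L^p$, and hence $\omega\in L^4$. As $|a|\le C/R$ on the support of $\mu_R$, the second bound shows that $|a|\mu$ has a density in $L^2$. By \eqref{e:KK0} and Lemma~\ref{lem:box}, applied to boxes with one side equal to $1$ and the others equal to $R$, every rectangle $A\subset[0,R]^d$ satisfies
\[
\Var I_{K-K_0}(A)\le C\sum_l\iint\min(1,w_l^{-2})\Pi_l(w)\,\dd\mu\,\dd\mu\le CR^{d-1}\sum_l\int_{[-R,R]^d\cap\{|x_l|\le1\}}\hat\mu^2 .
\]
This is $o(R^d)$ by dominated convergence, since $\|\hat\mu\|_*<\infty$. By Lemmas~\ref{lem:fidi} and \ref{lem:lower}, $\sigma_R^2\asymp R^d$, and the finite-dimensional distributions of $\xi_R$ converge to those of $W$.

Realize $f$ as a sum of independent fields, one for each term of $\mu$, and condition on the $j$-th. This gives $\E\sup_t|\nu_2([0,R_jt])|\ge cjR_j^{d/2}$. The $L^1$ and $L^2$ norms of a Banach-valued Gaussian chaos of order two are equivalent \cite[Section 3.2]{dPG99}. By the Paley--Zygmund inequality, the supremum exceeds $cjR_j^{d/2}/2$ with probability bounded below. On the other hand, $R^{-d/2}\sup_t|\nu_{\ge4}([0,Rt])|$ is bounded in $L^2$ by Theorem~\ref{thm3}. So $\sup_t|\xi_{R_j}(t)|$ is not bounded in probability, and $(\xi_{R_j})$ is not tight. \qed

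\subsection{Proof of Theorem \ref{thm2}(ii) for $k\ge2$}

Here we make the second chaos of one component cancel a translate of that of another. Let $\psi$ be a smooth radial positive definite function, supported in the open unit ball, with $\psi(0)=1$. Take $L_1$ large and $L_{j+1}=L_j^{10}$. Put $\epsilon_j=(j/L_j^d)^{1/2}$ and $R_j=jL_j$. Let $g_j$ be independent Gaussian fields with covariances
\[
r_j(x)=\epsilon_j\,\psi(x/L_j)\sum_{l=1}^d\cos x_l .
\]
Define
\[
f^1=h^1+\sum_jg_j,\qquad f^2=h^2+\sum_jg_j(\cdot+2L_je_1),\qquad f^l=h^l\quad(l\ge3).
\]
The $h^l$ are further independent fields, with covariances of the form $c_l\psi(x/c_l')$. We choose the constants so that $\E f^l(0)^2=1$ for all $l$, and so that $v_l=\E|\nabla f^l(0)|^2$ satisfies $v_1=2/3$ and $v_2=2$.

The field $f$ is smooth. The vectors $(f^l(0),\nabla f^l(0))$ are independent, and each gradient has a scalar covariance. So $(A1)$ and $(A2)$ hold. For every $p>2$, we have $\|\omega\|_p\le C+C\sum_j\epsilon_jL_j^{d/p}<\infty$.

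By sign and rotation symmetry, $G_2$ is a combination of the centered $(f^l)^2$ and $|\nabla f^l|^2$. Multiplying the variance of $\nabla f^l$, or of $f^l$, by $1+t$ multiplies the intensity by $(1+t)^{1/2}$, or by $(1+t)^{-1/2}$. So \eqref{e:taylor} gives
\[
\nu_2(A)=\frac\rho2\sum_l\int_A\cen{q_l(f^l)}\dd x,\qquad q_l(g)=\frac{|\nabla g|^2}{v_l}-g^2 .
\]
Expand this into orthogonal terms, indexed by pairs among $(h^l)_l,g_1,g_2,\dots$ Apart from the pairs $(g_j,g_j)$, their total variance is at most $C|A|(1+\sum_j\epsilon_j+\sum_{i<j}\epsilon_i\epsilon_jL_i^d)\le C|A|$. The pair $(g_j,g_j)$ contributes $\frac\rho2T_j(A)$, where, with $A'=A+2L_je_1$,
\[
T_j(A)=\int_A\cen{q_1(g_j)}+\int_{A'}\cen{q_2(g_j)}=2\int_A\cen{|\nabla g_j|^2-g_j^2}+\int(\one_{A'}-\one_A)\cen{q_2(g_j)}.
\]

Let $A=[0,R]^d$. We have $|\nabla g|^2-g^2=\operatorname{div}(g\nabla g)-g(\Delta+1)g$, and $(\Delta+1)^sr_j=O(\epsilon_jL_j^{-s})$ for $s=1,2$. So the first integral on the right has variance at most
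\[
C\epsilon_j^2\big(R^{d-1}L_j^{d-1}+R^dL_j^{d-2}\big)\le CR^d\,j/L_j .
\]
The second has variance at most $C\epsilon_j^2\min(R^{d-1}L_j^{d+1},R^{2d})=CR^d\min(R_j/R,\epsilon_j^2R^d)$. Sum over $j$ at $R=R_i$, and use Theorem~\ref{thm3} with $m=4$ for the higher chaoses. This gives $\sigma_{R_i}^2\le CR_i^d$.

Now let $t_j=(1/j,1/2,\dots,1/2)$ and $A_j=[0,R_jt_j]$. The sets $A_j$ and $A_j+2L_je_1$ are at distance $L_j$, so the two integrals in the first expression of $T_j(A_j)$ are independent. Let $\alpha$ be the restriction of the spectral measure of $g_j$ to the ball of center $e_1$ and radius $1/L_j$. On this ball, the kernel $\frac32u\cdot v-1$ of $q_1$ is bounded below by a positive constant. Also, $|\hat\alpha(x)|\ge c\epsilon_j$ for $|x|\le L_j$. By Lemma~\ref{lem:box},
\begin{equation}\label{e:slab}
\Var\nu_2(A_j)\ge c|A_j|\,\epsilon_j^2L_j^d\ge c'R_j^d .
\end{equation}

Suppose that $(\xi_{R_j})$ is tight. These fields vanish a.s.\ where the first coordinate is zero. The compactness criterion in $\Dd[0,1]^d$ \cite{Neu71} then gives $\xi_{R_j}(t_j)\to0$ in probability. Hence $R_j^{-d/2}\nut(A_j)\to0$ in probability. By Theorem~\ref{thm3}, the same holds for $\nu_{\ge4}$, and therefore for $\nu_2$. In a fixed chaos, convergence in probability implies convergence in $L^2$. This contradicts \eqref{e:slab}. \qed

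\end{document}
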